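# The detectable subspace of the Friedrichs model for arbitrary square-integrable data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the detectable subspace of the Friedrichs model $x+\langle\cdot,\phi\rangle\psi$ for all $\phi,\psi\in L^2(\mathbb R)$. Its codimension is either infinite or equal to an explicit count $N$ of common zeros of two Cauchy integrals. It equals $N$ whenever $\phi\in C^\infty$. If $\phi$ is locally Hölder of exponent greater than $1/2$, the model is completely detectable exactly when $N=0$. Both smoothness thresholds are sharp, and neither result needs any regularity of $\psi$. We also recover the $M$-function from one bordered resolvent by a formula that involves no other data. Finally, for abstract boundary triples, we find exactly when the bordered resolvent determines the $M$-function.

## 1. Introduction

### The model

Let $\phi,\psi\in L^2=L^2(\mathbb R)$. For $u\in L^2$ such that $xu-c_u\in L^2$ for some constant $c_u$, put
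$$\widetilde A^*u=xu-c_u+\langle u,\phi\rangle\psi,\qquad \Gamma_1u=\lim_{T\to\infty}\int_{-T}^Tu,\qquad \Gamma_2u=c_u .$$
For $B\in\mathbb C$, let $A_B$ be the restriction of $\widetilde A^*$ to $\ker(\Gamma_1-B\Gamma_2)$. For $\lambda\in\rho(A_B)$, the $M$-function is defined by $M_B(\lambda)(\Gamma_1-B\Gamma_2)u=\Gamma_2u$ on $\ker(\widetilde A^*-\lambda)$.

Write
$$\widehat u(z)=\int_{\mathbb R}\frac{u(x)\,dx}{x-z},\qquad f=\bar\phi,\qquad F=\widehat f,\qquad D=1+\widehat{\psi f}.$$
The *detectable subspace* [5, 1] is generated by the solutions of $\widetilde A^*u=\mu u$ at resolvent points of the extensions. Explicitly,
$$\mathcal S=\overline{\operatorname{span}}\Big\{\frac{D(\mu)-F(\mu)\psi(x)}{x-\mu}:\mu\notin\mathbb R\Big\}.\tag{1}$$
Put $\operatorname{def}\mathcal S=\dim\mathcal S^\perp$. Interchanging $\phi$ and $\psi$ gives the space $\widetilde{\mathcal S}$. The *bordered resolvent* is
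$$R_B(\lambda)=P_{\widetilde{\mathcal S}}(A_B-\lambda)^{-1}P_{\mathcal S}.$$

For a function $G$ on $\mathbb C\setminus\mathbb R$, let $G_\pm$ be its boundary values from $\mathbb C_\pm$, and let $[G]=G_+-G_-$. Since $[\widehat u]=2\pi iu$, we may define
$$\Delta=D_+-\psi F_+=D_--\psi F_-,\qquad E=\{x:\Delta(x)=0\}.$$

### Previous results

The best results I know of are those of Brown, Marletta, Naboko and Wood [1], developed in [2, 3, 4]. Theorem numbers below refer to [1].

* The space $\mathcal S^\perp$ is the solution set of a singular integral equation (Proposition 8.1 and Theorem 8.3).
* This equation is solved for special classes of data: disjoint supports (Theorems 8.5 and 8.8); $\phi,\psi\in H^2_+$ with $\psi$ rational (Theorem 8.14); $\bar\phi,\psi\in H^2_+$ (Theorem 8.18); and bounded data with $\phi\in H^2_-$ and $\psi\bar\phi\in H^1_-$ (Theorem 9.3; see also [4]).
* Under extra integrability assumptions, $|E|>0$ implies $\operatorname{def}\mathcal S=\infty$ (Theorem 8.20).
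* Let $\mathcal S_\alpha$ correspond to the data $(\phi,\alpha\psi)$. For disjoint supports, $\mathcal S_\alpha=L^2$ for all but countably many $\alpha$ (Theorem 8.9). For bounded $\phi$, $\psi\in C_0$ and continuous $\Delta$, the defect is constant off a discrete set in each component of a Fredholm region of parameters $\alpha$ (Theorem 8.22). The constant is not determined in general.
* The $M$-function can be reconstructed from the restricted resolvent, known for all non-real $\lambda\in\rho(A_B)$ (Theorem 7.1). Reconstruction from the bordered resolvent uses further data: either $B$ and the ranges of two solution operators (Theorem 4.2), or a known set of positive measure on which $\phi=\psi=0$ (Theorem 8.12).

Both [1] and [3] remark that "one can hardly expect to obtain a description of the space in all cases in unique terms". We give such a description.

### New results

A function $g$ has *small tails* on $J\subset\mathbb R$ if
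$$|\{x\in J:|g(x)|>t\}|=o(1/t)\qquad(t\to\infty).$$
A function on $\mathbb C\setminus\mathbb R$ is called *Smirnov* if it is in the Smirnov class of each half-plane. Let $\mathcal W$ be the space of Smirnov functions $G$ such that $G_\pm$ have small tails on $\mathbb R$.

Let $\theta_\pm$ be the greatest common inner divisor of $F$ and $D$ in $\mathbb C_\pm$. If $F\equiv0$ in that half-plane, this means the inner factor of $D$. Put
$$w=|F_+|+|F_-|+|D_+|+|D_-|.$$

Let $\mathcal R$ be the space of meromorphic functions $r$ on $\mathbb C\setminus\mathbb R$ such that

* **(R1)** $rF\in H^2(\mathbb C_\pm)$ and $rD\in\mathcal W$;
* **(R2)** $r_+=r_-$ a.e. on $\mathbb R\setminus E$;
* **(R3)** $r(iy)\to0$ as $y\to\pm\infty$.

**Theorem 1 (description).** For all $\phi,\psi\in L^2$, the map
$$r\longmapsto \overline{[rF]/(2\pi i)}$$
is a conjugate-linear bijection of $\mathcal R$ onto $\mathcal S^\perp$. In particular, if $|E|=0$, then $\mathcal S^\perp=\{\phi\bar r:r\in\mathcal R\}$.

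If $|E|=0$ and $\psi$ is bounded, let $O$ be the outer function in $\mathbb C_+$ with modulus $w$. Then
$$\mathcal S^\perp=\Big\{\frac{\phi\,\theta_+\bar k}{\bar O}:k\in\ker T_\chi\Big\},\qquad \chi=\frac{\theta_-\bar O}{\theta_+O},$$
where $T_\chi$ is the Toeplitz operator on $H^2_+$ with symbol $\chi$.

For $\lambda\in\mathbb C$ and $j\ge1$ such that $f/(x-\lambda)^j\in L^2$, define the absolutely convergent integrals
$$a_j(\lambda)=\int\frac{f\,dx}{(x-\lambda)^j},\qquad b_j(\lambda)=\delta_{j1}+\int\frac{\psi f\,dx}{(x-\lambda)^j}.$$
Let $m(\lambda)$ be the supremum of all $n\geq 0$ such that $f/(x-\lambda)^j\in L^2$ and $a_j(\lambda)=b_j(\lambda)=0$ for $1\le j\le n$. For non-real $\lambda$, this is the order of $\lambda$ as a common zero of $F$ and $D$. Set
$$N=\begin{cases}\infty&\text{if $|E|>0$, or if $\theta_+$ or $\theta_-$ has a nonconstant singular factor},\\[2pt] \sum_{\lambda\in\mathbb C}m(\lambda)&\text{otherwise}.\end{cases}$$
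Call $\phi$ *regular* if it is locally Hölder of some exponent $s>1/2$, or if it belongs to $W^{1,2}_{\rm loc}$.

**Theorem 2 (defect formula).** For all $\phi,\psi\in L^2$, we have $\operatorname{def}\mathcal S\in\{N,\infty\}$. Moreover,
$$\operatorname{def}\mathcal S=N$$
under either of the following conditions:

* **(a)** $w\ge|\tau|$ a.e. for some rational function $\tau\not\equiv0$;
* **(b)** $\phi$ is regular, and is $C^\infty$ near each real $\lambda$ with $m(\lambda)>0$.

In particular, for arbitrary $\psi\in L^2$, the formula holds whenever $\phi\in C^\infty\cap L^2$. For regular $\phi$, we have $\mathcal S=L^2$ if and only if $N=0$.

Condition (a) alone covers all four special classes listed above, because in each of them $D_+$ or $D_-$ is rational. It also covers the Fredholm region of [1, Theorem 8.22], where $\psi$ is bounded and $\operatorname{ess\,inf}|\Delta|>0$.

**Theorem 3 (sharpness).**

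1. There are $\phi,\psi\in L^2$, locally Hölder of exponent $1/2$, with $N=0$ and $\operatorname{def}\mathcal S=\infty$.
2. For every finite $k$ there are $\phi,\psi\in C^k\cap L^2$ with $N<\infty$ and $\operatorname{def}\mathcal S=\infty$.

**Corollary 4 (generic detectability).** Let $\phi\in L^2\setminus(H^2_+\cup H^2_-)$ and $\psi\in L^2$. A subscript $\alpha$ refers to the data $(\phi,\alpha\psi)$.

1. $\mathcal S_\alpha=L^2$ for all but countably many of the $\alpha$ with $\operatorname{ess\,inf}w_\alpha>0$.
2. If $\phi$ is regular and has at most countably many zeros, then $\mathcal S_\alpha=L^2$ for all but countably many $\alpha\in\mathbb C$.
3. If $\phi$ is locally Lipschitz, then $\mathcal S_\alpha=L^2$ for almost every $\alpha\in\mathbb C$.

Thus the undetermined constants in [1, Theorem 8.22] are all zero unless $\phi$ lies in a Hardy space. That exception does occur [1, Example 8.16].

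**Theorem 5 (reconstruction).** Let $e_y(x)=xy/(x^2+y^2)$. For all $\phi,\psi\in L^2$, all $B\in\mathbb C$ and all non-real $\lambda\in\rho(A_B)$,
$$M_B(\lambda)=-\frac1{\pi^2}\lim_{y\to+\infty}\langle R_B(\lambda)e_y,e_y\rangle .$$

This uses the bordered resolvent at one point, and no knowledge of $\phi$, $\psi$ or $B$. The abstract uniqueness statement [1, Theorem 4.1] turns out to need an additional hypothesis. Theorem 6 in Section 8 gives the necessary and sufficient one.

Our use of quotients of Cauchy transforms is in the spirit of Aleksandrov–Clark theory [7] and of the models in [9]. The exponent $1/2$ is also the classical threshold for the singular spectrum of the selfadjoint Friedrichs model [10, 11].

## 2. Function-theoretic lemmas

We use the following standard facts [7, 8].

* Cauchy transforms of finite measures and of $L^2$ functions are Smirnov.
* A Smirnov function with $L^2$ boundary values is in $H^2$.
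* An analytic function dominated by $C(1+|G|)$, with $G$ Smirnov, is Smirnov.
* If $G$ is in $H^2$ of both half-planes, then $G=\widehat h$ with $h=[G]/(2\pi i)$.
* With $P_d$ the Poisson kernel, the maximal operator
$$u^*(x)=\sup_{d>0}\big(|\widehat u(x+id)|+(P_d*|u|)(x)\big)$$
is of weak type $(1,1)$ and is bounded on $L^2$.

Any $u\in L^1$ is the sum of an $L^2$ function and a function of arbitrarily small $L^1$ norm. Hence $u^*$ has small tails and $\widehat u\in\mathcal W$. In particular $D\in\mathcal W$. Also $D(iy)\to1$ as $y\to\pm\infty$, so $D_\pm\ne0$ a.e.

We also use **Aleksandrov's theorem** ([6]; [7, Chapter 2]). If $G$ is in the Smirnov class of the disc and $\omega\{|G|>t\}=o(1/t)$, where $\omega$ is normalized arc length, then
$$G(0)=\lim_{t\to\infty}\int_{\{|G|\le t\}}G\,d\omega .$$

**Lemma A.** If $G\in\mathcal W$ and $[G]=0$, then $G$ is constant.

*Proof.* Let $z\in\mathbb C_+$. Transfer Aleksandrov's theorem conformally to each half-plane. The points $z$ and $\bar z$ have the same harmonic measure on $\mathbb R$, and it has bounded density. Hence $G(z)=G(\bar z)$. The left side is analytic in $z$ and the right side is antianalytic, so both are constant. ∎

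**Lemma B.** Let $G$ be Smirnov, let $U$ be an open disc centred at $\lambda_0\in\mathbb R$, and let $J=U\cap\mathbb R$. Then $G$ extends analytically to a neighbourhood of $\lambda_0$ in each of these cases:

1. $G_+=G_-\in L^2(J)$;
2. $G$ extends analytically to $U\setminus K$ for a closed null set $K\subset\mathbb R$, and has small tails on $J$.

*Proof.* (1) Let $\Omega_\pm$ be outer in $\mathbb C_\pm$, with modulus $1$ on $J$ and modulus $(1+|x|)^{-1}(1+|G_\pm|)^{-1}$ elsewhere. Then $G\Omega_\pm\in H^2$, and $\Omega_\pm$ continues analytically and without zeros across $J$. So $G(\cdot\pm iy)\to G_\pm$ in $L^2_{\rm loc}(J)$, and Morera's theorem applies.

(2) Shrink $U$ so that $\partial U$ misses $K$ and $G$ is analytic near $\partial U$. The Laurent decomposition gives $G=G_0+G_1$. Here $G_1$ is analytic near $\overline U$, while $G_0$ is analytic off $K\cap U$ and vanishes at infinity.

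The function $G_0$ is bounded outside $U$, and $|G_0|\le|G|+C$ in $U$. Thus $G_0\in\mathcal W$ and $[G_0]=0$. By Lemma A, $G_0=0$. ∎

The next two lemmas let us divide by $D$, even though $D$ may be unbounded and may have many zeros near $\mathbb R$.

**Lemma C.** Let $x\in\mathbb R$, $d>0$ and $L\ge1$. Let $V$ be analytic on $\mathbb C\setminus\mathbb R$, with
$$|V(x\pm id)|\ge\frac1L,\qquad |V(z)|\le L\,\frac{|z-x|+d}{|\operatorname{Im}z|}.$$
Suppose that $u\in L^1$ and that $g=\widehat u/V$ extends analytically to the disc $U=\{|z-x|<d/2\}$. Then
$$|g(\zeta)|\le C\big(|\widehat u(x+id)|+(P_d*|u|)(x)\big)\qquad\text{for }|\zeta-x|<d/4,$$
where $C$ depends only on $L$.

*Proof.* Let $0<y<d/2$. The function $V(z)/(z+i)$ is bounded for $\operatorname{Im}z\ge y$, so
$$-\log L\le\log|V(x+id)|\le\int\log|V(t+iy)|\,P_{d-y}(x-t)\,dt .$$
By the upper bound on $V$, the same integral of $\log^+|V|$ is at most $C+\log(d/y)$. Hence a bound of this form also holds for the integral of $\log^-|V|$.

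We have $P_{d-y}(x-t)\ge c/d$ for $|t-x|<d/2$. Integrating in $y$, and arguing likewise in $\mathbb C_-$, we obtain
$$\iint_U\log^-|V|\le Cd^2 .$$
Apply the sub-mean inequality to $\log|g|$ on the disc of radius $d/4$ about $\zeta$, and then Jensen's inequality. This gives
$$|g(\zeta)|\le Cd^{-2}\iint_U|\widehat u| .$$

For real $t$, we have $d^{-2}\iint_U|t-z|^{-1}\,dA(z)\le C|t-x-id|^{-1}$. Therefore
$$d^{-2}\iint_U|\widehat u(z)-\widehat u(x+id)|\,dA(z)\le C\int\frac{d\,|u(t)|}{(t-x)^2+d^2}\,dt ,$$
which completes the proof. ∎

**Lemma D.** Let $K\subset\mathbb R$ be closed and null, let $\lambda_0\in K$, and let $V$ be analytic on $\mathbb C\setminus\mathbb R$. Suppose that for each $\lambda\in K$,
$$V(z)=\beta(\lambda)+(z-\lambda)\widehat{v_\lambda}(z),$$
where $\beta:K\to\mathbb C$ and $\lambda\mapsto v_\lambda\in L^1$ are continuous and $\beta(\lambda_0)\ne0$. Suppose that $u\in L^1$ and that $g=\widehat u/V$ extends analytically to $U\setminus K$, for a neighbourhood $U$ of $\lambda_0$. Then $g$ has small tails on an interval about $\lambda_0$.

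*Proof.* For $v\in L^1$, the quantity $\sup_x|y\,\widehat v(x+iy)|$ is at most $\|v\|_1$. It tends to zero as $y\to0$ when $v\in L^1\cap L^2$. By density, it tends to zero uniformly on compact subsets of $L^1$.

For real $x\notin K$ close to $\lambda_0$, let $\lambda\in K$ be a nearest point and put $d=|x-\lambda|$. Then $|x\pm id-\lambda|=\sqrt2\,d$. Hence $V(x\pm id)\to\beta(\lambda_0)$ as $x\to\lambda_0$. Also
$$|V(z)|\le|\beta(\lambda)|+\|v_\lambda\|_1\frac{|z-x|+d}{|\operatorname{Im}z|}.$$
So Lemma C applies with $L$ independent of $x$, and gives $|g(x)|\le Cu^*(x)$. ∎

## 3. Proof of Theorem 1

By (1), $\bar h\in\mathcal S^\perp$ if and only if
$$D\,\widehat h=F\,\widehat{\psi h}\quad\text{on }\mathbb C\setminus\mathbb R.\tag{2}$$
The definition of $\Delta$ gives, for any $r$ with boundary values, the identity
$$[rD]-\psi[rF]=\Delta\,[r].\tag{3}$$

Suppose $h\in L^2$ satisfies (2), and set $r=\widehat{\psi h}/D$. Then
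$$rF=\widehat h,\qquad rD=\widehat{\psi h}.\tag{4}$$
This gives (R1), (R3) and $h=[rF]/(2\pi i)$. The left side of (3) vanishes, which gives (R2).

Conversely, let $r\in\mathcal R$ and put $h=[rF]/(2\pi i)$. By (R1), $h\in L^2$ and $rF=\widehat h$. By (R2) and (3), $[rD]=2\pi i\psi h$. Thus $rD-\widehat{\psi h}\in\mathcal W$ has no jump, and is constant by Lemma A. By (R3) the constant is zero. So (4) holds. This implies (2), and it also shows that $h$ determines $r$. The bijection is proved.

The argument shows that, given (R1) and (R2), *either one of the two limits in (R3) implies the other*.

Canonical factorization gives, for meromorphic $r$ and in each half-plane,
$$rF\text{ and }rD\text{ are Smirnov in }\mathbb C_\pm\iff\theta_\pm r\text{ is Smirnov in }\mathbb C_\pm .\tag{5}$$
Indeed, either condition says that $r$ is of bounded type and that its inner denominator, in lowest terms, divides both $F$ and $D$.

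Now let $|E|=0$ and $\psi\in L^\infty$. The function $\log w$ is Poisson integrable, because $w\geq|D_+|$ and $F,D$ are Smirnov. So $O$ exists. For $r\in\mathcal R$, (4) gives $rw\in L^2$. By (5),
$$\theta_+Or\in H^2_+,\qquad\theta_-\bar Or\in H^2_-.$$
Conversely, a function $r$ on $\mathbb R$ with these two properties extends meromorphically to both half-planes, with $rF,rD\in H^2$. Hence it lies in $\mathcal R$. The two properties say exactly that $k=\theta_+Or\in\ker T_\chi$. ∎

## 4. Proof of Theorem 2

### 4.1. The rational elements of $\mathcal R$

If $v/(x-\lambda)^j\in L^1$ for $1\le j\le n$, expansion of the Cauchy kernel gives
$$\widehat v(z)=\sum_{j=1}^n(z-\lambda)^{j-1}\int\frac{v\,dx}{(x-\lambda)^j}+(z-\lambda)^n\int\frac{v\,dx}{(x-\lambda)^n(x-z)}.\tag{6}$$

Let $r$ be rational, with $r(\infty)=0$ and with poles $\lambda$ of orders $n_\lambda$. By Section 3, $r\in\mathcal R$ if and only if $h=rf\in L^2$ and (4) holds. The condition $rf\in L^2$ means that $f/(x-\lambda)^j\in L^2$ for each pole $\lambda$ and all $j\le n_\lambda$.

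Assume this, and apply (6) to each partial fraction of $r$. We find that $rF-\widehat{rf}$ is the sum, over the poles $\lambda$, of the principal parts at $\lambda$ of
$$r(z)\sum_{j=1}^{n_\lambda}a_j(\lambda)(z-\lambda)^{j-1}.$$
The same holds for $rD-\widehat{r\psi f}$, with $b_j$ in place of $a_j$. These principal parts vanish exactly when all the coefficients $a_j(\lambda),b_j(\lambda)$ with $j\le n_\lambda$ vanish. Therefore
$$r\in\mathcal R\iff n_\lambda\le m(\lambda)\text{ at every pole }\lambda.\tag{7}$$
So the rational elements of $\mathcal R$ form a space of dimension $\sum_\lambda m(\lambda)$.

### 4.2. The defect is $N$ or $\infty$

Suppose $|E|>0$. Choose a compact set $E'\subset E$ of positive measure, and take the classical function
$$r=\exp\big(i\,\widehat{1_{E'}}\big)-1 .$$
It is bounded, because $|\operatorname{Im}\widehat{1_{E'}}|\le\pi$. It is also nonconstant, analytic off $E'$, and zero at infinity. Its powers $r,r^2,\dots$ are therefore linearly independent elements of $\mathcal R$.

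Suppose $\theta=\theta_+$ has a nonconstant singular factor. For $\zeta\in\mathbb C_+$ put
$$r_\zeta(z)=\frac{1-\theta(\zeta)/\theta(z)}{z-\zeta}\ \text{ on }\mathbb C_+,\qquad r_\zeta(z)=\frac{1-\theta(\zeta)\overline{\theta(\bar z)}}{z-\zeta}\ \text{ on }\mathbb C_- .$$
The two boundary values agree and are bounded, and $r_\zeta(iy)\to0$ as $y\to-\infty$. By (5), $r_\zeta\in\mathcal R$. Up to a constant, the boundary functions $\overline{r_\zeta}$ are the reproducing kernels of $H^2_+\ominus\theta H^2_+$. That space is infinite-dimensional, so $\dim\mathcal R=\infty$. The case of $\theta_-$ is symmetric.

Together with (7), this proves $\operatorname{def}\mathcal S\ge N$. *If $N<\infty$, equality holds exactly when every element of $\mathcal R$ is rational.*

Suppose now that $\dim\mathcal R<\infty$. Fix a non-real $\zeta$ with $D(\zeta)\ne0$. Every $r\in\mathcal R$ is analytic at $\zeta$, and the operator
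$$Qr=\frac{r-r(\zeta)}{z-\zeta}$$
preserves (R1)–(R3). On $\mathbb C\setminus\mathbb R$ we have $Q^kr=(r-p_k)/(z-\zeta)^k$ with polynomials $p_k$. A linear relation among the $Q^kr$ therefore shows that $r$ is rational. Hence $\operatorname{def}\mathcal S=N$.

In the rest of the proof we may assume $N<\infty$. Then $|E|=0$ and $\theta_\pm$ are finite Blaschke products. Fix $r\in\mathcal R$. By (5), there is a polynomial $p$ without real zeros such that $pr$ is Smirnov. We must show that $r$ is rational.

### 4.3. Condition (a)

By (R1), $rw$ has small tails, and hence so does $\tau r$. Subtract from $\tau r$ its principal parts at its finitely many non-real poles. The result lies in $\mathcal W$ and has no jump, so it is constant by Lemma A. Thus $r$ is rational.

### 4.4. Condition (b)

The case $\phi=0$ falls under (a), so let $\phi\ne0$. A regular function is locally Hölder. By the Plemelj–Privalov theorem, $F$ is therefore continuous up to $\mathbb R$ from each side. The set
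$$K=\{x\in\mathbb R:F_+(x)=F_-(x)=0\}$$
is closed, and $f=0$ on $K$. It is null, because $F\not\equiv0$ in at least one half-plane.

For $\lambda\in K$ put $f_\lambda=f/(x-\lambda)$. In the Hölder case, $\int_{|x-\lambda|<\delta}|f_\lambda|^2\le C\delta^{2s-1}$ locally in $\lambda$. In the Sobolev case, Hardy's inequality bounds this integral by $4\int_{|x-\lambda|<\delta}|f'|^2$. In both cases it tends to zero with $\delta$, locally uniformly in $\lambda\in K$. Hence $\lambda\mapsto f_\lambda$ is continuous from $K$ to $L^2$.

For any real $\lambda$ with $f/(x-\lambda)\in L^2$, dominated convergence gives $F_\pm(\lambda)=a_1(\lambda)$. Consequently
$$Z:=\{\lambda\in\mathbb R:m(\lambda)>0\}=\{\lambda\in K:b_1(\lambda)=0\}.\tag{8}$$
So far we have used only the regularity of $\phi$. Since $N<\infty$, the set $Z$ is finite. By (4), $r=\widehat u/D$ with $u=\psi h\in L^1$.

**Step 1: points of $\mathbb R\setminus K$.** Near such a point, $|F_+|+|F_-|$ is bounded below. So $r$ is locally in $L^2$ by (R1). Lemma B(1), applied to $pr$, shows that $r$ is analytic there.

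**Step 2: points $\lambda_0\in K\setminus Z$.** By (6),
$$D(z)=b_1(\lambda)+(z-\lambda)\widehat{\psi f_\lambda}(z)\qquad(\lambda\in K).$$
Both $b_1(\lambda)$ and $\psi f_\lambda\in L^1$ depend continuously on $\lambda\in K$, and $b_1(\lambda_0)\neq0$. By Step 1 and Lemma D, $r$ has small tails near $\lambda_0$. Lemma B(2), applied to $pr$, shows that $r$ is analytic at $\lambda_0$.

**Step 3: points $\lambda\in Z$.** We now know that $r$ is analytic in a punctured neighbourhood of $\lambda$. Since $f$ is smooth near $\lambda$, the function $F$ is smooth up to $\mathbb R$ near $\lambda$ from each side.

Suppose that one of $F_\pm$ does not vanish to infinite order at $\lambda$. Then $|F_+|+|F_-|\ge c|x-\lambda|^k$ near $\lambda$, for some $k$. Lemma B(1) applies to $(z-\lambda)^kpr$, so $r$ has at most a pole at $\lambda$.

Suppose instead that both vanish to infinite order. Then so does $f$, and hence $f/(x-\lambda)^j\in L^2$ for every $j$. Letting $z\to\lambda$ vertically in (6) shows that every $a_j(\lambda)$ is zero. With $n=m(\lambda)+1$, it follows that $b_n(\lambda)\ne0$, while $b_j(\lambda)=0$ for $j<n$. By (6),
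$$V(z):=\frac{D(z)}{(z-\lambda)^{n-1}}=b_n(\lambda)+(z-\lambda)\widehat v(z),\qquad v=\frac{\psi f}{(x-\lambda)^n}\in L^1 .$$
By Lemma D with the set $\{\lambda\}$, the function $(z-\lambda)^{n-1}r=\widehat u/V$ has small tails near $\lambda$. Lemma B(2) again shows that $r$ has at most a pole at $\lambda$.

**Step 4: infinity.** The function $r$ is now meromorphic in $\mathbb C$, with finitely many poles. Put $\kappa=\|\psi f\|_1$ and $d=8\kappa+1$. We have $|D(z)-1|\le\kappa/|\operatorname{Im}z|$. Hence $|D|\ge1/2$ on $\{|\operatorname{Im}z|\ge d/4\}$, and $r$ is bounded there.

For real $x$ with $|x|$ large, Lemma C applies with $V=D$, $L=2$ and this fixed $d$. It gives $|r(\zeta)|\le C\|u\|_1/d$ for $|\zeta-x|<d/4$. Thus $r$ is bounded near infinity, and so it is rational.

Finally, if $\phi$ is regular and $N=0$, then (b) holds and $\mathcal S=L^2$. The converse follows from $\operatorname{def}\mathcal S\ge N$. ∎

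## 5. Proof of Theorem 3

Both examples come from one construction. Let $G$ be a bounded outer function in $\mathbb C_+$, with $G-1\in H^2_+$ and $x\operatorname{Im}G(x)\in L^2$. Define
$$f=\frac{G}{x+i},\qquad\psi=\frac{x+i}{2\pi i}\,\Phi(G),\qquad \Phi(\xi)=\frac{\xi^2-\bar\xi^2}{\xi},\quad\Phi(0)=0,$$
and put $\phi=\bar f$. The function $\Phi$ is Lipschitz and $|\Phi(\xi)|\le4|\operatorname{Im}\xi|$. So $\phi,\psi\in L^2$.

Since $2\pi i\psi f=(G^2-1)-\overline{(G^2-1)}$, we obtain
$$F=\frac{2\pi i\,G}{z+i},\quad D=G^2\ \text{ on }\mathbb C_+;\qquad F=0,\quad D(z)=\overline{G(\bar z)}^{\,2}\ \text{ on }\mathbb C_- .$$
Thus $D$ is outer in both half-planes, and $\Delta=D_-\neq0$ a.e. Therefore $N=\sum_{\lambda\in\mathbb R}m(\lambda)$.

These formulas also give the following test for membership in $\mathcal R$:

$(*)$ If $r$ is analytic off a compact null subset of $\mathbb R$, satisfies $r(\bar z)=\overline{r(z)}$ and $r(\infty)=0$, and $rG\in H^2_+$, then $r\in\mathcal R$.

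### Part 1

Let $K\subset[0,1]$ be the Cantor set obtained by repeatedly keeping the two end intervals of relative length $1/16$. Let $\sigma$ be its natural probability measure, and let $\delta(z)=\operatorname{dist}(z,K)$. An interval of radius $\ell\le1$ centred on $K$ has $\sigma$-measure comparable to $\ell^{1/4}$. Summing over dyadic annuli gives
$$\int|z-t|^{-a}\,d\sigma(t)\asymp\delta(z)^{1/4-a}\qquad(a>1/4,\ \delta(z)\le1).\tag{9}$$

On $\mathbb C_+$ put
$$Y(z)=\frac{i}{z+i}\int\Big(\frac{i}{z-t}\Big)^{3/4}d\sigma(t),\qquad G=\frac1{1+Y}.$$
The integrand lies in the sector $|\arg|\le3\pi/8$. Hence $|\arg Y|\le7\pi/8$ and $|1+Y|\asymp1+|Y|$. So $G$ is bounded, and it is outer because its argument is bounded. Also $G-1=O(|z|^{-7/4})$ at infinity. Thus the construction applies.

By (9) and the sector condition, near $K$ we have $|Y|\asymp\delta^{-1/2}$ and $|Y'|\le C\delta^{-3/2}$. Consequently
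$$|G|\asymp\delta^{1/2},\qquad|G'|\le C\delta^{-1/2}.$$
For real $x,x'$, use the second estimate when $|x-x'|\le\delta(x)/2$ and the first otherwise. This gives $|G(x)-G(x')|\le C|x-x'|^{1/2}$ locally. So $\phi$ and $\psi$ are locally Hölder of exponent $1/2$.

If $\lambda\in\mathbb R\setminus K$, then $f(\lambda)\neq0$. If $\lambda\in K$, each generation of the construction has a gap whose length is comparable to its greatest distance from $\lambda$. Each such gap contributes at least a fixed positive amount to $\int\delta(x)|x-\lambda|^{-2}dx$. Thus $f/(x-\lambda)\notin L^2$ for every real $\lambda$, and $N=0$.

On the other hand, let $r(z)=\int(t-z)^{-1}d\sigma(t)$. This function is Smirnov. By (9), $|rG|^2\le C\delta^{-1/2}$ near $K$, and
$$\int_{-1}^2\delta(x)^{-1/2}\,dx\le C\sum_{n\ge0}2^n16^{-n/2}<\infty .$$
Since $rG=O(1/x)$ at infinity, $rG\in H^2_+$. By $(*)$, $\mathcal R\ne\{0\}$. As $N=0$, Theorem 2 gives $\operatorname{def}\mathcal S=\infty$.

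### Part 2

Let $q(z)=\sqrt{1-1/z}$, with the principal branch. It is analytic off $[0,1]$ and satisfies $\operatorname{Re}q\ge0$. Fix an integer $n>3k/2$, and put
$$\nu(z)=\frac{z(z+2i)}{(z+i)^2}=1+\frac1{(z+i)^2},\qquad G(z)=e^{1-q(z)}\big(\nu(z)\nu(z-1)\big)^n .$$

The function $G$ is bounded in $\mathbb C_+$, and its rational factor is outer. A singular factor of $e^{-q}$ could be supported only at $0$, and this is excluded because $y\operatorname{Re}q(iy)\to0$ as $y\downarrow0$. So $G$ is outer. At infinity $G-1=O(1/z)$. Also $\operatorname{Im}G(x)=O(x^{-2})$, because $q(x)$ is real for large $|x|$. Thus the construction applies.

The functions $G$ and $\bar G^2/G$ are smooth on $\mathbb R\setminus\{0,1\}$. Their $j$-th derivatives are $O(|x|^{n-3j/2})$ near $0$ and $O(|x-1|^{n-j})$ near $1$. Hence $\phi,\psi\in C^k$.

On $(0,1)$ the boundary values of $q$ are purely imaginary, so $|f|\asymp x^n(1-x)^n$ there. The only real zeros of $f$ are $0$ and $1$. Hence $N\le2n$.

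Finally, $r=\cosh q-\cosh1$ is a transcendental entire function of $1/z$, with real coefficients. The product $rG$ is bounded and is $O(1/z)$ at infinity. By $(*)$, $r\in\mathcal R$. Since $r$ is not rational, Section 4.2 gives $\operatorname{def}\mathcal S=\infty$. ∎

## 6. Proof of Corollary 4

Since $\Delta_\alpha=1+\alpha(\Delta_1-1)$, the sets $E_\alpha$ are pairwise disjoint. So only countably many of them have positive measure.

By hypothesis, $F\not\equiv0$ in each half-plane. Let $I$ be its inner factor in $\mathbb C_+$, and choose $z_0$ with $I(z_0)\neq0$. For $\alpha\ne\beta$, the identity
$$\beta D_\alpha-\alpha D_\beta=\beta-\alpha$$
shows that $\theta_{+,\alpha}$ and $\theta_{+,\beta}$ are coprime. Thus every finite product of the $\theta_{+,\alpha}$, with distinct indices, divides $I$. It follows that
$$\sum_\alpha\log\frac1{|\theta_{+,\alpha}(z_0)|}\le\log\frac1{|I(z_0)|}<\infty .$$
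So only countably many $\theta_{+,\alpha}$ are nonconstant. The same holds in $\mathbb C_-$. Hence, outside a countable set of $\alpha$,
$$N_\alpha=\sum_{\lambda\in\mathbb R}m_\alpha(\lambda).$$

(1) Let $\operatorname{ess\,inf}w_\alpha>0$ and $\lambda\in\mathbb R$. Then $w_\alpha/(x-\lambda)$ does not have small tails, so $1/(z-\lambda)\notin\mathcal R_\alpha$. By (7), $m_\alpha(\lambda)=0$. Now apply Theorem 2(a).

(2) On the set $K$ of Section 4.4, which does not depend on $\alpha$, put $g(\lambda)=\int\psi f_\lambda$. By (8), a real $\lambda$ has $m_\alpha(\lambda)>0$ only if $\lambda\in K$ and $\alpha g(\lambda)=-1$. Here $K$ is countable, so this excludes only countably many $\alpha$. Apply Theorem 2(b).

(3) Let $\lambda,\mu$ lie in a bounded part of $K$. On a fixed larger interval we have $|f(x)|\le C\min(|x-\lambda|,|x-\mu|)$. Therefore
$$\|f_\lambda-f_\mu\|_2^2=|\lambda-\mu|^2\int\frac{|f|^2\,dx}{|x-\lambda|^2|x-\mu|^2}\le C|\lambda-\mu| .$$
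So $g$ is locally Hölder of exponent $1/2$ on the null set $K$. A cover of a bounded part of $K$ by intervals of total length $\varepsilon$ gives a cover of its image by discs of total area at most $C\varepsilon$. Thus $g(K)$ has area zero, and we conclude as in (2). ∎

## 7. Proof of Theorem 5

We have
$$e_y=\frac y2\Big(\frac1{x-iy}+\frac1{x+iy}\Big),\qquad\|e_y\|_2=O(y^{1/2}).$$
Also $F(\pm iy)=o(y^{-1/2})$, by Cauchy–Schwarz and the density of $L^1\cap L^2$ in $L^2$. So (1) gives
$$\operatorname{dist}(e_y,\mathcal S)\le\frac{\|\psi\|_2}2\sum_\pm\Big|\frac{F(\pm iy)}{D(\pm iy)}\Big|=o(y^{-1/2}).$$
The same estimate holds for $\widetilde{\mathcal S}$. Putting $v_y=(A_B-\lambda)^{-1}e_y$, we conclude that
$$\langle R_B(\lambda)e_y,e_y\rangle=\langle v_y,e_y\rangle+o(1).$$

Write
$$\frac{e_y}{x-\lambda}=\frac y{x^2+y^2}\Big(1+\frac\lambda{x-\lambda}\Big).$$
This shows that $e_y/(x-\lambda)\to0$ in $L^2$ and that $\widehat{e_y}(\lambda)\to\pi$. Since $e_y^2/x$ is odd,
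$$\int\frac{e_y^2\,dx}{x-\lambda}=\lambda\int\frac{e_y^2\,dx}{x(x-\lambda)}=O(1/y).$$

With $a_y=\langle v_y,\phi\rangle$ and $c_y=\Gamma_2v_y$, we have $v_y=(e_y+c_y-a_y\psi)/(x-\lambda)$. Pairing with $\phi$ and imposing the boundary condition give
$$D(\lambda)a_y-F(\lambda)c_y=\int\frac{e_yf\,dx}{x-\lambda}\longrightarrow0,$$
$$(\pi i\operatorname{sgn}\operatorname{Im}\lambda-B)\,c_y-\widehat\psi(\lambda)\,a_y=-\widehat{e_y}(\lambda)\longrightarrow-\pi .$$

The matrix of this system is invertible. Indeed, a solution $(a,c)$ of the homogeneous system gives $v=(c-a\psi)/(x-\lambda)\in\ker(A_B-\lambda)=\{0\}$, with $a=\langle v,\phi\rangle$ and $c=\Gamma_2v$.

Hence $(a_y,c_y)$ has a limit $(a,c)$. The function $v=(c-a\psi)/(x-\lambda)$ lies in $\ker(\widetilde A^*-\lambda)$ and satisfies $(\Gamma_1-B\Gamma_2)v=-\pi$. So $c=-\pi M_B(\lambda)$. Finally,
$$\langle v_y,e_y\rangle=\int\frac{e_y^2\,dx}{x-\lambda}+c_y\,\widehat{e_y}(\lambda)-a_y\int\frac{\psi e_y\,dx}{x-\lambda}\longrightarrow\pi c=-\pi^2M_B(\lambda).\qquad∎$$

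## 8. The abstract uniqueness theorem

Consider a boundary triple for an adjoint pair as in [1, Section 2], with boundary spaces $\mathcal H,\mathcal K$ and Green formula
$$\langle\widetilde A^*u,v\rangle-\langle u,A^*v\rangle=\langle\Gamma_1u,\widetilde\Gamma_2v\rangle_{\mathcal H}-\langle\Gamma_2u,\widetilde\Gamma_1v\rangle_{\mathcal K}.$$
Fix a bounded operator $B:\mathcal K\to\mathcal H$. For $\mu\in\rho(A_B)$, the solution operators are
$$\gamma_\mu=\big((\Gamma_1-B\Gamma_2)|_{\ker(\widetilde A^*-\mu)}\big)^{-1},\qquad\widetilde\gamma_\mu=\big((\widetilde\Gamma_1-B^*\widetilde\Gamma_2)|_{\ker(A^*-\bar\mu)}\big)^{-1}.$$
We have $M_B(\mu)=\Gamma_2\gamma_\mu$. The spaces $\mathcal S$ and $\widetilde{\mathcal S}$ are the closed spans of the ranges of the $\gamma_\mu$ and of the $\widetilde\gamma_\mu$. As in [1], we consider only extensions with nonempty resolvent set, and assume that these spaces do not depend on the extension.

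Theorem 4.1 of [1] states that $R_B(\lambda)=R_C(\lambda)$ always implies $M_B(\lambda)=M_C(\lambda)$. The following example shows that this can fail.

**Example.** In $L^2(0,1)^2$, let $\widetilde A^*u=u'$ on $\{u\in W^{1,2}:u_2(0)=0\}$, and let $A^*v=-v'$ on $\{v\in W^{1,2}:v_1(1)=0\}$. The Green formula holds with
$$\Gamma_1u=u_1(0),\quad\Gamma_2u=u_1(0)+u_2(1),\quad\widetilde\Gamma_1v=-v_2(1),\quad\widetilde\Gamma_2v=-v_1(0)-v_2(1).$$
For $B\ne1$ we have $\rho(A_B)=\mathbb C$. The two kernels are spanned by $(e^{\mu x},0)$ and $(0,e^{-\bar\mu x})$. Hence $\mathcal S=L^2\oplus0$ and $\widetilde{\mathcal S}=0\oplus L^2$. The resolvent preserves $\mathcal S$, so $R_B(\lambda)=0$ for every $B\neq1$. However, $M_B(\lambda)=1/(1-B)$.

The obstruction is the presence of nonzero constant directions of $M_B$, and it is the only one. Put
$$\mathcal H_0=\{a\in\mathcal H:M_B(\cdot)a\text{ is constant on }\rho(A_B)\},$$
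$$\mathcal K_0=\{b\in\mathcal K:M_B(\cdot)^*b\text{ is constant on }\rho(A_B)\}.$$

**Theorem 6.** Let $\lambda\in\rho(A_B)$ and $M=M_B(\lambda)$. The following are equivalent.

1. For every bounded $C$ with $\lambda\in\rho(A_C)$, the equality $R_C(\lambda)=R_B(\lambda)$ implies $M_C(\lambda)=M$.
2. $M\mathcal H_0=\{0\}$ and $M^*\mathcal K_0=\{0\}$.

*Proof.* Apply the Green formula to $\gamma_\zeta a$ and $\widetilde\gamma_\mu b$, and subtract the case $\zeta=\mu$. This gives
$$(\zeta-\mu)\langle\gamma_\zeta a,\widetilde\gamma_\mu b\rangle=\langle(M_B(\mu)-M_B(\zeta))a,b\rangle .$$
Hence $\ker(P_{\widetilde{\mathcal S}}\gamma_\lambda)=\mathcal H_0$ and $\ker(P_{\mathcal S}\widetilde\gamma_\lambda)=\mathcal K_0$. Applied to $(A_B-\lambda)^{-1}g$ and $\widetilde\gamma_\lambda b$, the Green formula also gives
$$\Gamma_2(A_B-\lambda)^{-1}=-\widetilde\gamma_\lambda^{\,*}.$$

We have $(\Gamma_1-C\Gamma_2)\gamma_\lambda=I-(C-B)M$, and this operator is invertible exactly when $\lambda\in\rho(A_C)$. In that case put
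$$X=\big(I-(C-B)M\big)^{-1}(C-B).$$
Solving the boundary condition for $A_C$ yields
$$(A_C-\lambda)^{-1}-(A_B-\lambda)^{-1}=-\gamma_\lambda X\widetilde\gamma_\lambda^{\,*},\qquad M_C(\lambda)-M=MXM .$$
The range of $\widetilde\gamma_\lambda^{\,*}P_{\mathcal S}$ is dense in $\mathcal K_0^\perp$. Therefore
$$R_C(\lambda)=R_B(\lambda)\iff X\mathcal K_0^\perp\subset\mathcal H_0 .\tag{10}$$

Assume condition 2. Then $\operatorname{Ran}M\subset\mathcal K_0^\perp$ and $M\mathcal H_0=\{0\}$. So the inclusion in (10) forces $MXM=0$, which proves condition 1.

If condition 2 fails, there are $a,b$ with $\langle Ma,b\rangle\ne0$ such that $a\in\mathcal H_0$ or $b\in\mathcal K_0$. Take $C=B+\varepsilon\langle\cdot,b\rangle a$ with small $\varepsilon\ne0$. Then $\lambda\in\rho(A_C)$, and $X$ is a nonzero multiple of $\langle\cdot,b\rangle a$. By (10), $R_C(\lambda)=R_B(\lambda)$. But $MXMa\ne0$, so condition 1 fails. ∎
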